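\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\pagestyle{plain}

\title{Minimal strong generators for invariants of the Heisenberg vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\cH(n)$ be the rank $n$ Heisenberg vertex algebra. We prove Linshaw's conjecture that $\cH(n)^{O(n)}$ is of type $\cW(2,4,\dots,n^2+3n)$ for all $n$, and we give a closed formula for the coefficient whose nonvanishing it asserts. More generally, we find the minimal strong generating type of the $OSp(n|2r)$-invariants of free fields of any one weight. These algebras are strongly finitely generated if and only if $n\leq 1$ or $r=0$. As an application, we give an explicit bound for the weights of strong generators of $\cH(n)^G$, for every reductive $G\subset O(n)$. For finite $G$, weight $40|G|^{5/2}$ suffices, independently of $n$.
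\end{abstract}

\keywords{invariant theory; Heisenberg vertex algebra; orbifold; decoupling relation; strong finite generation; Noether bound}
\maketitle
\tableofcontents

\section{Introduction}

A set of fields {\it strongly generates} a vertex algebra if the algebra is spanned by iterated Wick products of these fields and their derivatives. The algebra is {\it of type} $\cW(m_1,m_2,\dots)$ if it has a minimal strong generating set with weights $m_1,m_2,\dots$. When a reductive group acts on a free field algebra, the classical limit of the invariant subalgebra usually needs infinitely many generators. In the vertex algebra the classical relations acquire corrections of lower degree, and a generator can be discarded when it occurs linearly in such a correction. To find the type, one must decide which of these linear coefficients vanish.

The basic example is the rank $n$ Heisenberg algebra $\cH(n)$ with the action of $O(n)$. Dong and Nagatomo showed that $\cH(1)^{O(1)}$ is of type $\cW(2,4)$ \cite{DN}. For general $n$, Linshaw found strong generators $j^0,j^2,\dots$ of weights $2,4,\dots$, whose first relation has weight $n^2+3n+2$ \cite{LI}. He conjectured that the term of this relation proportional to $j^{n^2+3n}$, called the {\it remainder}, is nonzero, so that $\cH(n)^{O(n)}$ is of type $\cW(2,4,\dots,n^2+3n)$. He checked this for $n\leq 3$, and his main theorem states that the conjecture implies the strong finite generation of $\cH(n)^G$ for every reductive $G\subset O(n)$. In \cite{LII} he verified the conjecture for $n\leq 6$, and proved the strong finite generation of $\cH(n)^G$ without it, though with no explicit bound on the weights.

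The corresponding problems for $\beta\gamma$-systems, free fermions and symplectic fermions were solved in \cite{LIII}\cite{CLI}. Creutzig and Linshaw extended these three cases to free fields of arbitrary weight $k/2$ in \cite[Section 4]{CLII}. For the fourth family $\cO_{\rm ev}(n,k)$, which contains $\cH(n)=\cO_{\rm ev}(n,2)$, they left the type as a conjecture. In \cite[Corollary 6.1]{CLIII} they obtained the expected types for one-parameter coset algebras whose large level limits involve invariants of $O(n)$ or $OSp(1|2r)$, and concluded that the first relation is a decoupling relation. That corollary concerns generic values of the parameter. It does not by itself determine the type of the limit, since a coefficient which is generically nonzero may vanish there.

In this paper we prove Linshaw's conjecture for all $n$, together with its extension to $\cO_{\rm ev}(n,k)$ (Theorem \ref{main}). We also compute the remainder (Theorem \ref{closed}). Its coefficient is
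\begin{equation}\label{introformula}
\rho_n=(-1)^{\frac{n(n+1)}2}\,\frac{(n+2)!}{2}\,\prod_{i=0}^n\frac{\big(i!\,(i+1)!\big)^2}{(2i+1)!\,(2i+2)!}\cdot\bigg(n+3-\sum_{a,b=0}^n\frac{c_ac_b}{(a+b+2)^2}\bigg),
\end{equation}
where $c_a=\frac{(n+a+2)!}{a!\,(a+1)!\,(n-a)!}$. This recovers the values $\frac{149}{600}$ and $-\frac{2419}{705600}$ found by computer in \cite{LI}.

The proof does not use induction on $n$. We regard the remainder as a linear functional $\ell$ on the polynomial ring in Weyl's quadratic invariants, and show that its generating function is
$$\ell\big(\exp Q(J)\big)=\log\det(1+Jg),\qquad g_{a,b}=\frac{(-1)^a}{a+b+k}.$$
Here $Q(J)$ is the quadratic invariant with coefficient matrix $J$. A Berezin integral then expresses the value of $\ell$ on Weyl's determinant through the Hilbert--Schmidt norm of the reflection $f(x)\mapsto f(-x)$, acting on polynomials in $L^2([0,1],x^{k-1}dx)$. The nonvanishing follows from a lower bound for this norm.

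The same formula applies to the invariants of the supergroup $OSp(n|2r)$ in the algebra of $n$ orthogonal and $2r$ symplectic free fields of weight $k/2$. In Theorem \ref{osp} we find the type for all $n$, $r$ and $k$. If $n\leq1$ or $r=0$, the generators stop just below the weight of the first relation. In all other cases no generator decouples, and the invariant subalgebra is not strongly finitely generated.

Finally, we make the main theorem of \cite{LI} effective. Let $G\subset O(n)$ be reductive, and suppose that its classical vector invariants are generated in degree at most $\beta$. Suppose that $\C^n$ is an orthogonal sum of $G$-stable subspaces of dimension at most $s$; one can always take $s=n$. Theorem \ref{bound} says that $\cH(n)^G$ is strongly generated by the generators of the classical invariant ring of
$$E=\min(s,\beta)\,(2s^2+6s-1)$$
copies of $\C^n$, and hence in weights at most $\beta E$. The bound is within a factor of $8$ of the truth for $G=O(n)$. For finite groups it gives an analogue of Noether's bound. The deformation argument of \cite{LII} carries the same weight bound over to invariant subalgebras of affine vertex algebras at generic level.

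\section{Vertex algebras}

We refer to \cite{K} for vertex superalgebras, and follow the notation of \cite{LI}. Thus $a\circ_m b$ is the $m$th product and $:ab:\ =a\circ_{-1}b$ is the Wick product. The operator $\partial$ is a derivation of all products. For even $a,b$ and all $m\in\mathbb Z$ we have
\begin{equation}\label{deriv} (\partial a)\circ_m c=-m\,a\circ_{m-1}c,\end{equation}
\begin{equation}\label{assoc} (:ab:)\circ_m c=\sum_{i\geq0}\big(a\circ_{-1-i}(b\circ_{m+i}c)+b\circ_{m-1-i}(a\circ_i c)\big).\end{equation}

All our vertex algebras are graded by weight, with $\cA=\C1\oplus\cA_+$, where $\cA_+$ is the part of positive weight. Let $C_1(\cA)$ be the span of the elements $\partial a$ and $:ab:$ with $a,b\in\cA_+$. The following fact is standard; see \cite{Li}.

\begin{lemma}\label{cone} A set $S\subset\cA_+$ of homogeneous elements strongly generates $\cA$ if and only if it spans $\cA_+/C_1(\cA)$.\end{lemma}

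\begin{proof} Apart from $1$ and the elements of $S$, every iterated Wick product of derivatives of elements of $S$ lies in $C_1(\cA)$. Conversely, if $S$ spans the quotient, induction on weight shows that every element is obtained from $S$ and $1$ by linear combinations, derivatives and Wick products.\end{proof}

Fix integers $k\geq1$ and $n,r\geq0$ with $n+r>0$, and put $\epsilon=(-1)^k$. Let $\cF=\cF(n|2r,k)$ be freely generated by fields $\alpha^1,\dots,\alpha^n$ of the same parity as $k$, and fields $e^1,f^1,\dots,e^r,f^r$ of the opposite parity. All generators have weight $k/2$, and the nontrivial OPEs are
$$\alpha^i(z)\alpha^i(w)\sim\frac{(k-1)!}{(z-w)^k},\quad e^i(z)f^i(w)\sim\frac{(k-1)!}{(z-w)^k},\quad f^i(z)e^i(w)\sim-\frac{(k-1)!}{(z-w)^k}.$$
We have $\cF(n|0,2)=\cH(n)$, and $\cF(n|0,k)\cong\cO_{\rm ev}(n,k)$ for even $k$. The supergroup $OSp(n|2r)$ acts on $\cF$. Its invariants are the elements which are fixed by $O(n)\times Sp(2r)$ and annihilated by $\mathfrak{osp}(n|2r)$.

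For a generator $u$, write $u_a=\partial^au$. The operators $u_a\circ_{-1}$ supercommute, so iterated Wick products identify $\cF$ with the free supercommutative algebra on the $u_a$. We call the resulting product on $\cF$ the {\it classical product}, and denote it by juxtaposition. By Wick's theorem, if $v$ and $v'$ have degrees $d$ and $d'$, then $:vv':-\,vv'$ has degree at most $d+d'-2$.

\section{Classical invariants and the Wick product}

Let $\cW=\cF^{OSp(n|2r)}$. It contains the even quadratic elements
$$\omega_{a,b}=\sum_{i=1}^n\alpha^i_a\alpha^i_b+\sum_{i=1}^r\big(f^i_ae^i_b-e^i_af^i_b\big),\qquad a,b\geq0.$$
They have weight $a+b+k$ and satisfy $\omega_{b,a}=\epsilon\,\omega_{a,b}$. For $a\equiv k \pmod 2$, put $j^a=\omega_{0,a}$.

Let $P$ be the polynomial ring on variables $Q_{a,b}$ of weight $a+b+k$, subject only to $Q_{b,a}=\epsilon Q_{a,b}$, and let $P_+$ be its augmentation ideal. Define
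$$\pi:P\rightarrow\cW,\qquad Q_{a,b}\mapsto\omega_{a,b},$$
to be a homomorphism for the {\it classical} product. Its kernel is graded by both degree and weight.

Let $\cJ$ be the space of finitely supported matrices $J=(J_{a,b})_{a,b\geq0}$ with $J^T=\epsilon J$. We identify $J$ with the polynomial $J(x,y)=\sum J_{a,b}x^ay^b$, and set
$$Q(J)=\frac12\sum_{a,b}J_{a,b}Q_{a,b}.$$
This identifies $\cJ$ with the linear part of $P$, and $Q_{a,b}=Q(x^ay^b+\epsilon x^by^a)$.

Let $U=\C[x]$. A linear map $K:U\to U$, with $Kx^a=\sum_cK_{c,a}x^c$, acts on $\cF$ as the derivation of the classical product with $u_a\mapsto\sum_cK_{c,a}u_c$. It acts on $P$ as the derivation with $Q(J)\mapsto Q(KJ+JK^T)$. The map $\pi$ intertwines these actions, so $K$ preserves $\ker\pi$. Multiplication by $x$ acts as $\partial$.

We need the fundamental theorems of invariant theory. Write $S_\lambda$ for the Schur functor of a partition $\lambda$, and $\lambda'$ for the transposed partition. Then $P=\bigoplus_\lambda P_\lambda$, where $\lambda$ runs over the partitions with even rows. Here $P_\lambda\cong S_\lambda(U)$ for even $k$, and $P_\lambda\cong S_{\lambda'}(U)$ for odd $k$.

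\begin{thm}\label{fft} {\rm (Weyl \cite{W}, Lehrer--Zhang \cite{LZI}\cite{LZII})} The map $\pi$ is surjective. Its kernel is the sum of those $P_\lambda$ for which $\lambda$ contains the rectangle with $n+1$ rows and $2r+1$ columns.\end{thm}

Lehrer and Zhang state this for the invariants in $(\C^{n|2r})^{\otimes 2d}$. The form above follows by tensoring with $U^{\otimes2d}$ over the symmetric group, with a twist by the sign character when $k$ is odd. For $\cH(n)$ only Weyl's case is needed, in which $\ker\pi$ is generated by the minors of size $n+1$ of $(Q_{a,b})$.

Put $d_N=\det(Q_{a,b})_{0\leq a,b<N}$. The least conformal weight in $S_\mu(U)$ is $\sum_i\mu_i(i-1+k/2)$, and it is attained only on the line of the highest-weight vector. The smallest $\lambda$ occurring in $\ker\pi$ has $n+1$ rows of length $2r+2$. Hence the relation of least weight is unique up to a scalar. We denote it by $p_0$ and its weight by $m_0$:
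\begin{equation}\label{pzero}
\begin{array}{lll}
p_0=d_{n+1}^{\,r+1}, & m_0=(n+1)(r+1)(n+k), & k\text{ even},\\[4pt]
p_0=\big(\Pf(Q_{a,b})_{0\leq a,b\leq 2r+1}\big)^{n+1},\quad & m_0=(n+1)(r+1)(2r+k+1),\quad & k\text{ odd}.
\end{array}
\end{equation}
In both cases $m_0$ is even.

Next we transport the Wick product to $P$. For $I\in\cJ$, define $K_I:U\to U$ by
$$(K_Ih)(x)=\int_0^xI(x,-t)\,h(t)\,t^{k-1}dt.$$

\begin{lemma}\label{wick} For $I\in\cJ$ and $p\in P$, we have $:\pi(Q(I))\,\pi(p):\ =\pi\big(Q(I)p+K_Ip\big)$.\end{lemma}

\begin{proof} We may take $Q(I)=Q_{a,b}$. The operator $\omega_{a,b}\circ_{-1}$ is the coefficient of $z^0$ in $\omega_{a,b}(z)$. Split both factors of each term of $\omega_{a,b}(z)$ into creation and annihilation parts. The terms with two creation parts give classical multiplication by $\omega_{a,b}$. The terms with two annihilation parts contain only negative powers of $z$. The mixed terms give a derivation of the classical product, which we evaluate on $u_c$.

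Contracting the second factor with $u_c$ gives
$$(-1)^b(b+c+k-1)!\,z^{-b-c-k}\sum_{i\geq0}\frac{z^i}{i!}\,u_{a+i}.$$
Contracting the first factor gives $\epsilon$ times the same expression with $a$ and $b$ interchanged. The coefficient of $z^0$ in the sum is
$$\bigg(\frac{(-1)^b}{b+c+k}+\epsilon\,\frac{(-1)^a}{a+c+k}\bigg)u_{a+b+c+k}.$$
This is the action of $K_I$ for $I=x^ay^b+\epsilon x^by^a$.\end{proof}

Let $C\subset P_+$ be the span of the elements $\partial p$ and $Q(I)p+K_Ip$, for $p\in P_+$ and $I\in\cJ$. It is graded by weight, and it does not depend on $n$ or $r$.

\begin{lemma}\label{quot} We have $C_1(\cW)=\pi(C)$, so that $\cW_+/C_1(\cW)\cong P_+/(C+\ker\pi)$.\end{lemma}

\begin{proof} Lemma \ref{wick} gives $\pi(C)\subset C_1(\cW)$. By the same lemma and induction on degree, $\cW_+$ is spanned by iterated Wick products $u$ of quadratic invariants. Since $\partial\cW\subset\pi(C)$, it suffices to show that $u\circ_{-m}v\in\pi(C)$ for $m\geq1$ and $v\in\cW_+$. Note that $u\circ_{-m}1\in\pi(C)$ for $m\geq2$, because it is a derivative.

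We use induction on the length of $u$. Length one follows from (\ref{deriv}) and Lemma \ref{wick}. If $u=\ :\omega u':$ is longer, then by (\ref{assoc}),
$$u\circ_{-m}v=\sum_{i\geq0}\big(\omega\circ_{-1-i}(u'\circ_{i-m}v)+u'\circ_{-m-1-i}(\omega\circ_iv)\big).$$
Each term has the form $u''\circ_{-m'}v'$ with $u''$ shorter than $u$, and with either $m'\geq2$, or $m'=1$ and $v'\in\cW_+$.\end{proof}

\section{A trace formula for the remainder}

Let $d\mu=x^{k-1}dx$ on $[0,1]$, and let $g$ be the matrix
$$g_{a,b}=\int_0^1(-x)^ax^b\,d\mu=\frac{(-1)^a}{a+b+k},\qquad a,b\geq0.$$
A linear functional on $\Sym^d(\cJ)$ is the same thing as a homogeneous polynomial function of degree $d$ on $\cJ$. We may therefore define a linear functional $\ell$ on $P$ by $\ell(1)=0$ and
\begin{equation}\label{defell}\ell\big(Q(J)^d\big)=(-1)^{d-1}(d-1)!\,\tr\big((Jg)^d\big),\qquad d\geq1.\end{equation}
Equivalently, $\ell(\exp Q(J))=\tr\log(1+Jg)$ as formal series in $J$. Polarizing (\ref{defell}) gives
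\begin{equation}\label{polar}\ell\big(Q(I)Q(J)^{d-1}\big)=(-1)^{d-1}(d-1)!\,\tr\big(Ig(Jg)^{d-1}\big).\end{equation}
In particular,
\begin{equation}\label{elllin}\ell(Q_{0,a})=\frac{2\epsilon}{a+k}\qquad\text{for } a\equiv k \pmod 2.\end{equation}

\begin{lemma}\label{raise} Define $D:U\to U$ by $Dx^a=(a+1+k/2)\,x^{a+2}$. If $p\in P$ has weight $m$, then $\ell(\partial p)=0$ and $\ell(Dp)=m\,\ell(p)$.\end{lemma}

\begin{proof} For any linear map $K:U\to U$, (\ref{polar}) and the cyclicity of the trace give
$$\ell\big(K(Q(J)^d)\big)=(-1)^{d-1}d!\,\tr\big(J(gK+K^Tg)(Jg)^{d-1}\big).$$
So $\ell\circ K$ depends only on the matrix $gK+K^Tg$, and does so linearly. For multiplication by $x$, its entries are $g_{a,b+1}+g_{a+1,b}=0$. For $D$ they are $(-1)^a$. They are also $(-1)^a$ for the map $x^a\mapsto(a+k/2)x^a$, which acts on $P$ as the weight operator.\end{proof}

The next lemma is the key step. It splits an integral operator into its two Volterra parts, as in the factorization theory of Gohberg and Krein \cite{GK}.

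\begin{lemma}\label{trace} The functional $\ell$ vanishes on $C$.\end{lemma}

\begin{proof} In view of Lemma \ref{raise}, we must show that $\ell(Q(I)p+K_Ip)=0$ for $p\in P_+$. It suffices to take $p=Q(J)^d$ with $d\geq1$.

Let $\hat J$ be the finite rank operator on $L^2([0,1],\mu)$ with kernel $J(x,-y)$. By the definition of $g$, we have $\tr(\hat J_1\cdots\hat J_d)=\tr(J_1g\cdots J_dg)$. Write $K_IQ(J)=Q(J')$, so that
$$J'(x,y)=\int_0^xI(x,-t)J(t,y)\,t^{k-1}dt+\int_0^yI(y,-t)J(x,t)\,t^{k-1}dt.$$
Replace $y$ by $-y$, and substitute $t\mapsto-t$ in the second integral. The substitution contributes a factor $\epsilon$, and $I(-y,t)=\epsilon I(t,-y)$. Hence
$$J'(x,-y)=\int_0^xI(x,-t)J(t,-y)\,d\mu(t)+\int_0^yJ(x,-t)I(t,-y)\,d\mu(t).$$
Let $I_+$ and $I_-$ be the bounded operators obtained by restricting the kernel of $\hat I$ to the regions $x>y$ and $x<y$. The last formula says that $\hat J'=I_+\hat J+\hat JI_-$. Since $I_++I_-=\hat I$, we obtain
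$$\tr(\hat J'\hat J^{d-1})=\tr(\hat I\hat J^d).$$
Now (\ref{polar}) gives
$$\ell(K_Ip)=d\,\ell\big(Q(J')Q(J)^{d-1}\big)=(-1)^{d-1}d!\,\tr(\hat I\hat J^d)=-\ell\big(Q(I)p\big).\qedhere$$
\end{proof}

For $\cH(n)$, the reduction to the first relation in part (1) below is due to Linshaw \cite[Theorem 4.7]{LI}.

\begin{thm}\label{criterion} Let $a$ run over the nonnegative integers with $a\equiv k\pmod2$.
\begin{enumerate}
\item If $\ell(p_0)\neq0$, then $\{j^a\,|\ a+k<m_0\}$ is a minimal strong generating set for $\cW$.
\item If $\ell(\ker\pi)=0$, then the set of all $j^a$ is a minimal strong generating set, and $\cW$ is not strongly finitely generated.
\end{enumerate}\end{thm}

\begin{proof} The derivations $K_I$ preserve degree, so every element of $P_+$ is congruent modulo $C$ to a linear one. Modulo derivatives we have $Q_{b,c}\equiv(-1)^bQ_{0,b+c}$, and therefore $Q_{0,b}=\epsilon Q_{b,0}\equiv(-1)^{b+k}Q_{0,b}$. Hence the elements $Q_{0,a}$ with $a+k$ even span $P_+/C$. They have distinct weights, and they are nonzero in $P_+/C$ by (\ref{elllin}) and Lemma \ref{trace}.

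By Lemma \ref{quot}, the $j^a$ therefore span $\cW_+/C_1(\cW)$, and $j^a$ vanishes in this quotient if and only if $\ell(p)\neq0$ for some $p\in\ker\pi$ of weight $a+k$. Together with Lemma \ref{cone}, this proves (2).

For (1), there are no relations of weight less than $m_0$. For each $i\geq 0$, the element $D^ip_0$ lies in $\ker\pi$ and has weight $m_0+2i$, and $\ell(D^ip_0)\neq0$ by Lemma \ref{raise}.\end{proof}

\section{The minimal generators of $\cH(n)^{O(n)}$}

Let $g_N=(g_{a,b})_{0\leq a,b<N}$. Then $g_N=\Sigma H$, where $\Sigma$ is diagonal with entries $(-1)^a$, and $H=\big(\frac1{a+b+k}\big)$ is the Gram matrix of $1,x,\dots,x^{N-1}$ in $L^2([0,1],\mu)$. In particular $g_N$ is invertible. Define
$$\tau_N=\tr(g_N^{-1}g_N^T)=\tr(H^{-1}\Sigma H\Sigma).$$

\begin{lemma}\label{tau} For $N\geq2$, we have $\tau_N\geq N+4k(k+2)$.\end{lemma}

\begin{proof} The matrix $\Sigma$ represents the reflection $h(x)\mapsto h(-x)$ on polynomials of degree less than $N$, and $H^{-1}\Sigma H$ represents its adjoint. Hence $\tau_N=\sum_{i<N}\|h_i(-x)\|^2$, where $h_0,h_1,\dots$ are the orthonormal polynomials for $\mu$. Since $h_i(-x)-(-1)^ih_i(x)$ has degree less than $i$, it is orthogonal to $h_i$. So each term of the sum is at least $1$, and $\tau_N\geq\tau_2+N-2$. A direct calculation gives
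\begin{equation}\label{twobytwo}\det g_2=-\frac1{k(k+1)^2(k+2)},\qquad\tau_2=2+4k(k+2),\end{equation}
which proves the lemma.\end{proof}

\begin{lemma}\label{det} We have
$$\ell(d_N)=\begin{cases}(N-1)!\,(N+2-\tau_N)\det g_N & \text{if $k$ is even},\\ (N-2)!\,(N-2+\tau_N)\det g_N & \text{if $k$ is odd and $N$ is even}.\end{cases}$$\end{lemma}

\begin{proof} We work in the exterior algebra on generators $\chi_a,\psi_a$ for $0\leq a<N$. For an $N\times N$ matrix $B$, write $B(\chi,\psi)=\sum B_{a,b}\chi_a\psi_b$, and similarly $B(\psi,\psi)$, etc. Let $\langle\ \cdot\ \rangle$ be the Berezin integral \cite{B}, that is, the top degree coefficient, normalized so that $\langle\exp B(\chi,\psi)\rangle=\det B$.

Put $J_{a,b}=\chi_a\psi_b-\epsilon\psi_a\chi_b$. Then $J^T=\epsilon J$ and $Q(J)=\sum Q_{a,b}\chi_a\psi_b$, so $d_N=\langle\exp Q(J)\rangle$. The entries of $J$ commute with each other, so the polynomial identity (\ref{defell}) applies to $J$. We have $J=XY^T$, where $X$ has columns $\chi,-\epsilon\psi$ and $Y$ has columns $\psi,\chi$. Since these entries are odd,
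$$\tr\big((Jg)^d\big)=-\tr(M^d),\qquad M=Y^Tg_NX.$$
Write $g_N=S+A$ with $S$ symmetric and $A$ antisymmetric, and set
$$\sigma=S(\chi,\psi),\quad\xi=A(\chi,\psi),\quad\eta=A(\psi,\psi),\quad\zeta=A(\chi,\chi),\quad\kappa=\xi^2-\eta\zeta.$$
Using $S(\psi,\chi)=-\sigma$, $A(\psi,\chi)=\xi$ and $S(\psi,\psi)=S(\chi,\chi)=0$, we find
$$M=\begin{pmatrix}\xi-\sigma&-\epsilon\eta\\ \zeta&-\epsilon(\xi+\sigma)\end{pmatrix}.$$
Therefore $\ell(d_N)=\langle-\log\det(1+M)\rangle=\langle F(\sigma,\xi,\kappa)\rangle$, where
$$F(\sigma,\xi,\kappa)=\begin{cases}-\log\big((1-\sigma)^2-\kappa\big)&\text{if $k$ is even},\\ -\log\big(1+2\xi+\kappa-\sigma^2\big)&\text{if $k$ is odd}.\end{cases}$$

Next we eliminate $\kappa$. Let $\delta$ be the even derivation with $\delta\psi_a=\chi_a$ and $\delta\chi_a=0$. It lowers the degree in $\psi$, so $\langle\delta(\,\cdot\,)\rangle=0$. We have $\delta\sigma=\delta\zeta=0$, $\delta\xi=\zeta$ and $\delta\eta=2\xi$. Hence $\delta\kappa=0$, and
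$$\delta(\eta\xi^{i-1})=(i+1)\xi^i-(i-1)\xi^{i-2}\kappa,\qquad i\geq2.$$
It follows that $\langle\sigma^h\xi^i\kappa^j\rangle=0$ for odd $i$, while for even $i$,
$$\langle\sigma^h\xi^i\kappa^j\rangle=\frac1{i+1}\langle\sigma^h\kappa^{j+i/2}\rangle=\frac{i+2j+1}{i+1}\langle\sigma^h\xi^{i+2j}\rangle.$$
In other words, for every power series $F$,
$$\langle F(\sigma,\xi,\kappa)\rangle=\langle\tilde F(\sigma,\xi)\rangle,\qquad\tilde F(\sigma,t)=\frac12\,\frac{\partial}{\partial t}\int_{-t}^{t}F(\sigma,y,t^2)\,dy.$$
Only the part of $\tilde F$ of degree $N$ contributes. We shall express it in terms of
$$Z_0=\frac{(\sigma+t)^N+(\sigma-t)^N}{N},\qquad Z_1=t\big((\sigma+t)^{N-1}-(\sigma-t)^{N-1}\big).$$
For a scalar $y$ we have $\langle(\sigma+y\xi)^N\rangle=N!\det(S+yA)$, which is an even function of $y$. Evaluate this identity and its derivative at $y=\pm1$. Since $\tr(g_N^{-1}A)=(N-\tau_N)/2$, we get
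\begin{equation}\label{zs}\langle Z_0(\sigma,\xi)\rangle=2(N-1)!\det g_N,\qquad\langle Z_1(\sigma,\xi)\rangle=(N-1)!\,(N-\tau_N)\det g_N.\end{equation}

If $k$ is even, then
$$\tilde F=-\frac{\partial}{\partial t}\Big(t\log(1-\sigma-t)+t\log(1-\sigma+t)\Big),$$
whose part of degree $N$ is $\frac{\partial}{\partial t}(tZ_0)=Z_0+Z_1$.

If $k$ is odd, then $\frac{\partial}{\partial t}F(\sigma,y,t^2)=t\frac{\partial}{\partial y}F(\sigma,y,t^2)$, so
$$\tilde F=\frac12(F_++F_-)+\frac t2(F_+-F_-),\qquad F_\pm=-\log\big((1\pm t)^2-\sigma^2\big).$$
The part of $F_\pm$ of degree $d$ is $\frac{(\mp1)^d}{d}\big((t+\sigma)^d+(t-\sigma)^d\big)$. For even $N$, the part of $\tilde F$ of degree $N$ is therefore $Z_0-\frac1{N-1}Z_1$. In both cases the lemma now follows from (\ref{zs}).\end{proof}

We can now prove the conjectures of \cite{LI} and \cite{CLII}.

\begin{thm}\label{main} For all $n\geq1$, $\cH(n)^{O(n)}$ is of type $\cW(2,4,\dots,n^2+3n)$, with minimal strong generating set $\{j^0,j^2,\dots,j^{n^2+3n-2}\}$. More generally, for every even $k\geq2$, $\cO_{\rm ev}(n,k)^{O(n)}$ is of type
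$$\cW\big(k,\ k+2,\ \dots,\ (n+1)(n+k)-2\big).$$\end{thm}

\begin{proof} Here $p_0=d_{n+1}$ and $m_0=(n+1)(n+k)$. By Lemma \ref{det},
$$\ell(p_0)=n!\,(n+3-\tau_{n+1})\det g_{n+1}.$$
By Lemma \ref{tau}, $n+3-\tau_{n+1}\leq2-4k(k+2)<0$. So $\ell(p_0)\neq0$, and Theorem \ref{criterion} applies.\end{proof}

Take $k=2$ and $r=0$. In \cite{LI}, the first relation is written as a normally ordered polynomial $D_0$ in symbols $\Omega_{a,b}$. It has leading term $d_{n+1}$, and it vanishes when each $\Omega_{a,b}$ is replaced by $\omega_{a,b}$. Its linear part is $\rho_n\Omega_{0,n^2+3n}$ plus a derivative, and the remainder is defined to be $R_0=\rho_n\Omega_{0,n^2+3n}$.

\begin{thm}\label{closed} The coefficient $\rho_n$ is given by (\ref{introformula}), and it is nonzero for all $n\geq1$.\end{thm}

\begin{proof} Evaluate $D_0$ in $P$, interpreting the Wick product with $Q(I)$ as the operator $Q(I)+K_I$. By Lemma \ref{wick}, the result lies in $\ker\pi$. It has weight $m_0$ and leading term $d_{n+1}$, so it equals $d_{n+1}$. All nonlinear terms of $D_0$ and all derivatives evaluate to elements of $C$. Hence $\ell(d_{n+1})=\rho_n\,\ell(Q_{0,n^2+3n})=2\rho_n/m_0$, that is,
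$$\rho_n=\frac{(n+2)!}2\,(n+3-\tau_{n+1})\det g_{n+1}\neq0.$$
Cauchy's formulas for the determinant and inverse of $H=\big(\frac1{a+b+2}\big)_{0\leq a,b\leq n}$ are
$$\det H=\prod_{i=0}^n\frac{\big(i!\,(i+1)!\big)^2}{(2i+1)!\,(2i+2)!},\qquad(H^{-1})_{a,b}=\frac{(-1)^{a+b}c_ac_b}{a+b+2}.$$
Since $\det g_{n+1}=(-1)^{n(n+1)/2}\det H$ and $\tau_{n+1}=\sum_{a,b}(-1)^{a+b}(H^{-1})_{a,b}H_{a,b}$, we obtain (\ref{introformula}).\end{proof}

\section{Invariant subalgebras under orthosymplectic supergroups}

We return to arbitrary $n$, $r$ and $k$, and show that one of the two alternatives of Theorem \ref{criterion} always holds. Cases (c), (d) and (e) of the next lemma recover results of \cite{LIII}\cite{CLI}\cite{CLII}. We include them because each takes only a few lines.

\begin{lemma}\label{nonzero} If $n\leq1$ or $r=0$, then $\ell(p_0)\neq0$.\end{lemma}

\begin{proof} The case where $k$ is even and $r=0$ was treated in Theorem \ref{main}. Five cases remain.

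(a) {\it $k$ odd, $n=1$.} Here $p_0$ is the square of a Pfaffian, so $p_0=d_{2r+2}$. Apply Lemmas \ref{det} and \ref{tau}.

(b) {\it $k$ even, $n=1$.} Here $p_0=d_2^{\,r+1}$. For a unit vector $v\in\mathbb R^3$, put
$$J_v=\begin{pmatrix}k(v_1+\sqrt{-1}\,v_2)&\sqrt{k(k+2)}\,v_3\\ \sqrt{k(k+2)}\,v_3&(k+2)(-v_1+\sqrt{-1}\,v_2)\end{pmatrix}.$$
Then $Q(J_v)=v_1X_1+v_2X_2+v_3X_3$, where $X_1^2+X_2^2+X_3^2=-k(k+2)\,d_2$. The average of $Q(J_v)^{2r+2}$ over the unit sphere is $(X_1^2+X_2^2+X_3^2)^{r+1}/(2r+3)$, which is a nonzero multiple of $p_0$.

The matrix $J_vg_2$ has trace $2v_1$, and by (\ref{twobytwo}) it has determinant $(k+1)^{-2}$. Hence
$$\tr\big((J_vg_2)^{2r+2}\big)=2(k+1)^{-2r-2}\,T_{2r+2}\big((k+1)v_1\big),$$
where $T_{2r+2}$ is the Chebyshev polynomial of the first kind. The coordinate $v_1$ is uniformly distributed on $[-1,1]$, so $\ell(p_0)$ is a nonzero multiple of $\int_0^{k+1}T_{2r+2}(y)\,dy$. The integrand is at least $-1$ on $[0,1]$ and at least $1$ on $[1,k+1]$. So the integral is at least $k-1>0$.

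(c) {\it $k$ even, $n=0$.} Here $p_0=Q_{0,0}^{r+1}$, and $\ell(p_0)=(-1)^rr!\,(2/k)^{r+1}$.

(d) {\it $k$ odd, $r=0$.} Here $p_0=Q_{0,1}^{n+1}=Q(J)^{n+1}$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. All entries of $Jg_2$ are negative, so $\tr\big((Jg_2)^{n+1}\big)\neq0$.

(e) {\it $k$ odd, $n=0$.} Here $p_0$ is the Pfaffian of size $N=2r+2$. In the notation of the proof of Lemma \ref{det}, take $J_{a,b}=\psi_a\psi_b$. Then $p_0$ is the coefficient of $\psi_0\cdots\psi_{N-1}$ in $\exp Q(J)$, and $\ell(\exp Q(J))=-\log(1+A(\psi,\psi))$. So $\ell(p_0)$ is a nonzero multiple of $\Pf A$. We have $A_{a,b}=g_{a,b}$ when $a+b$ is odd, and $A_{a,b}=0$ otherwise. Up to sign, $\Pf A$ is therefore the Cauchy determinant $\det\big(\frac1{2a+2b+k+1}\big)_{0\leq a,b\leq r}$, which is nonzero.\end{proof}

For the remaining values of $n$ and $r$, we write a ratio of determinants as a Gaussian expectation in even and odd variables. This device comes from the supersymmetry method in random matrix theory \cite{E}.

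\begin{lemma}\label{zero} If $n\geq2$ and $r\geq1$, then $\ell(\ker\pi)=0$.\end{lemma}

\begin{proof} Put $\alpha^\pm=(\alpha^1\pm\sqrt{-1}\,\alpha^2)/\sqrt2$. One of the pairs $(\alpha^+,\alpha^-)$ and $(f^1,e^1)$ is even and the other is odd. Call the even pair $(u,v)$ and the odd pair $(\chi,\psi)$. Modulo the ideal, for the classical product, generated by the other generators and their derivatives,
$$\pi(Q(J))\equiv\sum_{a,b}J_{a,b}(u_av_b+\chi_a\psi_b).$$
Define a linear functional $\varphi_t$ on $\cF$ by
$$\varphi_t\Big(\prod_{i=1}^{l}u_{a_i}v_{b_i}\prod_{i=1}^{l'}\chi_{a'_i}\psi_{b'_i}\Big)=\per\big(-g_{b_i,a_j}\big)\,\det\big(t\,g_{b'_i,a'_j}\big),$$
and let $\varphi_t$ vanish on the monomials which are not of this form up to sign. MacMahon's master theorem and the expansion of a determinant in principal minors give
$$\varphi_t\big(\pi(\exp Q(J))\big)=\frac{\det(1+tJg)}{\det(1+Jg)}.$$
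The derivative of the right side at $t=1$ is $\sum_{d\geq1}(-1)^{d-1}\tr\big((Jg)^d\big)$. Comparing with (\ref{defell}), we see that
$$\frac{\partial}{\partial t}\Big|_{t=1}\varphi_t(\pi(p))=\deg(p)\,\ell(p)$$
whenever $p$ is homogeneous in degree. Since $\ker\pi\subset P_+$ is graded by degree, the lemma follows.\end{proof}

Combining these two lemmas with Theorem \ref{criterion}, we obtain the complete answer.

\begin{thm}\label{osp} Let $k\geq1$ and $n+r>0$. Let $k_0$ be the least even integer with $k_0\geq k$, and let $m_0$ be given by (\ref{pzero}).
\begin{enumerate}
\item If $n\leq1$ or $r=0$, then $\cF(n|2r,k)^{OSp(n|2r)}$ is of type $\cW(k_0,k_0+2,\dots,m_0-2)$.
\item If $n\geq2$ and $r\geq1$, then it is of infinite type $\cW(k_0,k_0+2,k_0+4,\dots)$, and it is not strongly finitely generated.
\end{enumerate}\end{thm}

\section{Weight bounds for arbitrary reductive groups}

Let $G\subset O(n)$ be reductive. For the classical product, $\cH(n)=\Sym\bigoplus_{a\geq0}V_a$, where $V_a\cong\C^n$ is spanned by the $\partial^a\alpha^i$. Thus $\cH(n)^G$ is identified with the ring
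$$R=\Big(\Sym\bigoplus_{a\geq0}V_a\Big)^G.$$
By the theorems of Hilbert and Weyl \cite{W}, $R$ is generated by the polarizations of finitely many invariants of $n$ vectors. Let $\beta$ be an integer such that $R$ is generated in degree at most $\beta$.

Fix a decomposition of $\C^n$ as an orthogonal direct sum of $G$-stable subspaces of dimension at most $s$, and choose the orthonormal basis $\{\alpha^i\}$ compatibly with it. Put $L=s^2+3s$. A summand of dimension $s'$ gives a subalgebra $\cH(s')^{O(s')}\subset\cH(n)^G$, which we call a {\it block algebra}. By Theorem \ref{main}, each block algebra is strongly generated by quadratic elements of weight at most $L$. Let $\cC\subset\cH(n)$ be the span of all $:uh:$, where $h\in\cH(n)$ and $u$ is an element of positive weight in a block algebra.

Our first lemma is a quantitative form of an argument in \cite[Lemma 6.7]{LI}.

\begin{lemma}\label{deep} Let $q\in\mathbb Z$, and let $u$ be a homogeneous element of positive weight in a block algebra. If $\wt(u)>(q+1)L$, then $u\circ_q\cH(n)\subset\cC$.\end{lemma}

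\begin{proof} For $q<0$ this follows from (\ref{deriv}). Let $q\geq0$, and proceed by induction. The element $u$ is a linear combination of products $a\circ_{-i}b$ with $i\geq1$, where $a$ is a generator of weight at most $L$ and $b$ lies in the block algebra. By the identity
$$i\,a\circ_{-i-1}b=\partial(a\circ_{-i}b)-a\circ_{-i}\partial b,$$
we may assume that $u=\partial b$ or $u=\ :ab:$. In either case $\wt(b)>qL$. By (\ref{deriv}) and (\ref{assoc}), $u\circ_qh$ is a linear combination of terms $a\circ_{q'}h'$ with $q'<0$, and terms $b\circ_{q'}h'$ with $q'<q$. All of these lie in $\cC$.\end{proof}

Fix a summand, and number the basis so that it is spanned by $\alpha^1,\dots,\alpha^{s'}$. Write $\alpha^i(z)=\sum_p\alpha^i(p)z^{-p-1}$, and put
$$B_{p,p'}=\sum_{i=1}^{s'}:\alpha^i(-p)\alpha^i(-p'):.$$
Then $B_{p,p'}=B_{p',p}$, and $B_{p,0}=0$ on $\cH(n)$.

\begin{lemma}\label{interp} Let $c\geq1$ and $e>c(2L-1)$ be integers. There are constants $\lambda_i$ such that the operator
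$$B_{e,-c}+\sum_{i\geq1}\lambda_iB_{e+i,-c-i}$$
maps $\cH(n)$ into $\cC$.\end{lemma}

\begin{proof} Put $w=e-c$, so that $w>2c(L-1)$. For the element $\omega_{a,a}$ of the block algebra, we have
$$\omega_{a,a}\circ_{2a+1-w}=\sum_{p+p'=w}\ \prod_{i=1}^a(pp'-iw+i^2)\ B_{p,p'}.$$
The coefficient is a monic polynomial of degree $a$ in $pp'$. Suppose that $a\leq\lfloor w/2\rfloor+c-1$. Then $l=2a+2-w$ is at most $2c$, so
$$lL\leq l+2c(L-1)<l+w=\wt(\omega_{a,a}).$$
By Lemma \ref{deep}, this operator maps $\cH(n)$ into $\cC$. Hence so does $\sum_{p+p'=w}F(pp')B_{p,p'}$, for every polynomial $F$ of degree at most $\lfloor w/2\rfloor+c-1$.

There are exactly $\lfloor w/2\rfloor+c-1$ integers $p$ with $w/2\leq p<e$ and $p\neq w$. Take $F$ to have the corresponding numbers $p(w-p)$ as its roots. Then only the terms with $\max(p,p')\geq e$ survive. Since $p(w-p)$ is strictly decreasing for $p\geq w/2$, the coefficient of $B_{e,-c}$ is nonzero.\end{proof}

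\begin{lemma}\label{modes} Every monomial of degree $d$ in $\cH(n)$ which has a factor $\partial^a\alpha^i$ with $a\geq\min(s,d)(2L-1)$ lies in $\cC$.\end{lemma}

\begin{proof} Since $\cC$ is graded by weight, it suffices to show that such a monomial is killed by every functional $\varphi$ which is supported in one weight and vanishes on $\cC$. Define the polynomial
$$\Phi(y)=\frac1{d!}\,\varphi\Big(\big(\sum_{i=1}^n\sum_{p\geq1}y^i_p\,\alpha^i(-p)\big)^d1\Big).$$
Fix a summand as above, and write $y_p=(y_p^1,\dots,y_p^{s'})$. Since $\partial^a\alpha^i$ corresponds to the mode $\alpha^i(-a-1)$, we must show that $\Phi$ is independent of $y_p$ for $p>\min(s,d)(2L-1)$.

Suppose not, and let $e$ be the largest index such that $\Phi$ depends on $y_e$. For $p,c\geq1$, the operator $B_{p,-c}$ preserves degree, and replacing $\varphi$ by $\varphi\circ B_{p,-c}$ replaces $\Phi$ by $c\sum_{i\leq s'}y^i_c\,\partial\Phi/\partial y^i_p$. By Lemma \ref{interp} and the maximality of $e$,
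\begin{equation}\label{perp}\sum_{i=1}^{s'}y_c^i\,\frac{\partial\Phi}{\partial y_e^i}=0,\qquad1\leq c\leq\min(s,d).\end{equation}

If $s'\leq d$, the first $s'$ of these equations have determinant $\det(y^i_c)\neq0$. So $\Phi$ is independent of $y_e$, a contradiction.

If $d<s'$, decompose $\Phi$ into components which are homogeneous in each vector $y_p$. Each component satisfies (\ref{perp}). It has degree $d$, and $e>d$, so a component which depends on $y_e$ must be independent of $y_c$ for some $c\leq d$. The $c$th equation then shows that it is independent of $y_e$, again a contradiction.\end{proof}

\begin{thm}\label{bound} Let $G\subset O(n)$ be reductive, let $\beta$ and $s$ be as above, and put
$$E=\min(s,\beta)\,(2s^2+6s-1).$$
Let $S$ be any set of generators of the ring $R'=\Sym(V_0\oplus\dots\oplus V_{E-1})^G$ which have positive degree and are homogeneous in degree and weight. Then $S$ strongly generates $\cH(n)^G$. In particular, $\cH(n)^G$ is strongly generated by its elements of weight at most $\beta E$.\end{thm}

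\begin{proof} Let $\cS$ be the sum of $C_1(\cH(n)^G)$ and the span of $S$. Write $R_d$ and $R'_d$ for the parts of degree $d$. By Lemma \ref{cone}, we must show that $R_d\subset\cS$ for all $d\geq1$.

Suppose that $R_{d'}\subset\cS$ for $1\leq d'\leq d-2$. If $v,v'\in R$ have positive degrees with sum $d$, then $vv'-:vv':$ is an invariant of degree at most $d-2$ with no constant term. Hence $vv'\in\cS$. Thus $\cS$ contains the decomposable elements of $R_d$, and therefore also $R'_d$.

The hypothesis of the previous paragraph is empty for $d=2$, so $R'_2\subset\cS$. Since $E\geq L$, the strong generators of the block algebras lie in $R'_2$. So $\cS$ contains the positive weight part of each block algebra. The projection $\cH(n)\to\cH(n)^G$ commutes with Wick multiplication by invariants. Hence $\cC^G$ is spanned by the elements $:uh:$ as in the definition of $\cC$, with $h$ invariant. It follows that $\cC^G\subset\cS$.

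We now use induction on $d$. If $d>\beta$, every element of $R_d$ is decomposable, so $R_d\subset\cS$. If $d\leq\beta$ and $v\in R_d$, let $v'\in R'_d$ be obtained from $v$ by setting $V_a=0$ for all $a\geq E$. Then $v-v'\in\cC^G$ by Lemma \ref{modes}, so $v\in\cS$.

Finally, $R'$ is a quotient of $R$, so it is generated in degree at most $\beta$. Each of its variables has weight at most $E$.\end{proof}

\begin{cor}\label{noether} If $G\subset O(n)$ is finite, then $\cH(n)^G$ is strongly generated in weights at most $40|G|^{5/2}$. If $G$ is finite and abelian, weight $38|G|$ suffices.\end{cor}

\begin{proof} By Noether's theorem \cite{N} we may take $\beta=|G|$. An irreducible submodule $M\subset\C^n$ is either nondegenerate or isotropic. In the second case, let $M'$ be a $G$-stable complement to $M^\perp$. Then $M'\cong M^*$, and $M\oplus M'$ is nondegenerate. Splitting off these subspaces one at a time, we may take $s\leq2|G|^{1/2}$, and $s\leq2$ if $G$ is abelian. So $E\leq16|G|^{3/2}+24|G|$ in general, and $E\leq38$ in the abelian case.\end{proof}

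\begin{remark} The bound $\beta E$ has the correct order of growth in $s$ for fixed $\beta\geq 2$, and in $\beta$ for fixed $s\geq 2$. For $G=O(n)$ we have $\beta=2$, so $\beta E<8(n^2+3n)$, while weight $n^2+3n$ is needed by Theorem \ref{main}. For the cyclic group $G\subset SO(2)$ of order $m\geq2$, the bound is $38m$. Here weight $m$ is needed, because all invariants of lower weight are fixed by $SO(2)$, while $(\alpha^1+\sqrt{-1}\,\alpha^2)^m$ is not. We do not know whether the factor $\min(s,\beta)$ in $E$ can be replaced by a constant.\end{remark}

\section{Appendix}

The first values of (\ref{introformula}) are as follows. They are not used in the proofs.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
\tau_{n+1}&34&899&24196&676197\\
\rho_n&\frac54&\frac{149}{600}&-\frac{2419}{705600}&-\frac{67619}{18670176000}
\end{array}$$
The values for $n=2$ and $n=3$ agree with the computer calculations in the Appendix of \cite{LI}. For $n=1$, Lemma \ref{wick} gives
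$$:\omega_{0,0}\omega_{1,1}:-:\omega_{0,1}\omega_{0,1}:\ =\frac76\,\omega_{1,3}-\frac1{12}\,\omega_{0,4}.$$
Modulo derivatives the right side is $-\frac54j^4$, which is the value quoted in \cite{LI}. Moving it to the left side to form $D_0$ gives $\rho_1=\frac54$.

\end{document}
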